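\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\g}{\mathrm{g}}
\newcommand{\eg}{\mathrm{eg}}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{The Hanani--Tutte theorem on surfaces:\\ a counterexample on the surface of genus $3$\\ and a linear bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We construct a graph of genus $4$ that can be drawn on the orientable surface of genus $3$ so that independent edges cross evenly. Hence the strong Hanani--Tutte theorem fails on all orientable surfaces of genus at least $3$. We also determine, up to a constant factor, how badly it can fail: a graph with such a drawing on the orientable surface of genus $g$ has genus at most $6000g$, and there are examples of genus $7g/3-O(1)$. The upper bound holds for the Euler genus as well.
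\end{abstract}

%==========================================================================
\section{Introduction}

A drawing of a graph is \emph{independently even} if any two edges with no common vertex cross an even number of times. In the plane, such a drawing is as good as an embedding.

\begin{theorem}[The (strong) Hanani--Tutte theorem~\cite{Ha34,Tu70}]
Every graph with an independently even drawing in the plane is planar.
\end{theorem}

The same statement is known for two other surfaces. Pelsmajer, Schaefer and Stasi proved it for the projective plane (see~\cite{CKPPT17} for a second proof), and Fulek, Pelsmajer and Schaefer proved it for the torus.

\begin{theorem}[{\cite{PSS09pp,FPS21}}]
\label{theorem_small}
Let $S$ be the projective plane or the torus. Every graph with an independently even drawing on $S$ has an embedding on $S$.
\end{theorem}

The weak variant, in which adjacent edges must also cross evenly, holds on all surfaces~\cite{CN00,PSS09}. The strong variant does not. Let $\g(G)$ be the genus of $G$, and let the \emph{$\Z_2$-genus} $\g_0(G)$ be the least genus of an orientable surface on which $G$ has an independently even drawing. Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} conjectured that $\g=\g_0$, and Fulek and Kyn\v{c}l refuted this.

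\begin{theorem}[{\cite{FK19}}]
\label{theorem_FK}
Some graph $G$ satisfies $\g(G)=5$ and $\g_0(G)\le 4$.
\end{theorem}

Theorem~\ref{theorem_FK} gives counterexamples in every genus from $4$ on, and graphs with $\g\ge\frac54\g_0$ and $\g$ arbitrarily large. The surfaces of genus $2$ and $3$ were left open.

Schaefer and \v{S}tefankovi\v{c} also asked whether $\g$ is bounded by a function of $\g_0$, and likewise for the Euler genus. Fulek and Kyn\v{c}l~\cite{FK22} derived a positive answer from a Ramsey-type theorem of Robertson and Seymour, which has since appeared in~\cite{RS24}. That argument supplies no explicit function; see the discussion in~\cite{FK19rank}.

\subsection{Our results}

Our first result lowers the genus in Theorem~\ref{theorem_FK}.

\begin{theorem}
\label{theorem_genus3}
There is a graph $G$ with $\g(G)=4$ and $\g_0(G)\le 3$.
\end{theorem}

The graph has at most $112$ vertices. The same construction improves the ratio $5/4$ to $7/3$ asymptotically.

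\begin{theorem}
\label{theorem_ratio}
For every $n\ge 1$ there is a graph $G$ with $\g(G)\ge 7n$ and $\g_0(G)\le 3n+3$.
\end{theorem}

Our main result says that no construction can make the ratio unbounded. We write $\eg$ and $\eg_0$ for the Euler genus and the Euler $\Z_2$-genus.

\begin{theorem}
\label{theorem_linear}
Every graph $G$ satisfies $\g(G)\le 6000\,\g_0(G)$ and $\eg(G)\le 6000\,\eg_0(G)$.
\end{theorem}

Thus the best function in the question of Schaefer and \v{S}tefankovi\v{c} is linear. The proof is elementary and uses no graph minor theory. We have not optimized the constant. Among orientable surfaces, the exact Hanani--Tutte theorem is now undecided only in genus $2$; we do not settle that case.

Our examples build on two ideas from~\cite{FK19}: a grid can force a rotation, and a rotation that repeats a cyclic pattern forces long faces. The use of the intersection form and of tournament matrices to study the $\Z_2$-genus comes from~\cite{FK22,FK19rank}.

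After fixing notation in Section~\ref{section_notation}, we prove Theorems~\ref{theorem_genus3} and~\ref{theorem_ratio} in Section~\ref{section_counter} and Theorem~\ref{theorem_linear} in Section~\ref{section_linear}. Sections~\ref{section_consequences} and~\ref{section_questions} contain corollaries and open problems.

%==========================================================================
\section{Notation}
\label{section_notation}

For embeddings, rotations and facial walks we follow Mohar and Thomassen~\cite{MT01}. Graphs are finite and simple, unless called multigraphs. In a drawing, edges are simple curves that avoid the other vertices and meet in finitely many points, each a common endpoint or a crossing of two edges. We write $\mathrm{cr}(e,f)$ for the number of crossings of $e$ and $f$.

The orientable surface of genus $g$ is denoted by $M_g$. The \emph{Euler genus} of a surface $S$ is $2-\chi(S)$. The parameters $\eg(G)$ and $\eg_0(G)$ are the least Euler genus of a surface on which $G$ has an embedding and an independently even drawing, respectively.

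All linear algebra is over $\Z_2$. The identity matrix is $I$ and the all-ones matrix is $J$. A symmetric matrix with zero diagonal is \emph{alternate}; its rank is even. The parity of the number of crossings of two cycles on $S$ defines the \emph{intersection form} on $H_1(S;\Z_2)$, whose rank is the Euler genus of $S$. We use the following criterion of Fulek and Kyn\v{c}l.

\begin{lemma}[{\cite[Section 3]{FK19rank}}]
\label{lemma_rank}
Let a graph $G$ be drawn in the plane, and let $A$ be an alternate matrix indexed by $E(G)$ such that $A(e,f)\equiv\mathrm{cr}(e,f) \pmod 2$ for all independent edges $e,f$. Then $\g_0(G)\le\rank(A)/2$.
\end{lemma}

%==========================================================================
\section{Counterexamples}
\label{section_counter}

\subsection{The construction}

Let $\omega=\omega_1\dots\omega_N$ be a word in the letters $1,\dots,m$ that begins with $12\dots m$, and let $q\ge1$. Take disjoint cycles $C_1,\dots,C_{2q}$ of length $N$. For each $j<2q$ and each $t$, join the $t$th vertex of $C_j$ to the $t$th vertex of $C_{j+1}$ by a \emph{radial} edge. Let $u_1,\dots,u_N$ be the vertices of $C_{2q}$. For each $t>m$ add the \emph{chord} $e_t=u_{\omega_t}u_t$. The result is the graph $G(\omega,q)$; it is simple for the words used below.

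Draw the cycles concentrically in the plane with $C_{2q}$ innermost and convex, and draw the chords as segments in general position. Only chords cross, and chords with the same letter are adjacent. Moreover,
\begin{equation}
\label{eq_cross}
\text{if $\omega_s<\omega_t$, then $e_s$ and $e_t$ cross exactly when $s<t$.}
\end{equation}
When applying Lemma~\ref{lemma_rank}, we give zero rows and columns to all edges other than chords.

Let $D(\omega)$ be the directed multigraph on the letters with the $N$ arcs $\omega_t\to\omega_{t+1}$, where $\omega_{N+1}=\omega_1$. Let $\nu(\omega)$ be the maximum number of arc-disjoint closed walks in $D(\omega)$.

\begin{lemma}
\label{lemma_faces}
If $G(\omega,q)$ has an embedding on $M_g$ with $g<q$, then $2g\ge N-m+1-\nu(\omega)$.
\end{lemma}

\begin{proof}
Let $j$ be odd. Suppose that the radial edges from $C_j$ to $C_{j+1}$ do not all leave $C_j$ on the same side. Then two consecutive ones leave on different sides, and the $4$-cycle containing them has intersection number $1$ with $C_j$. The pairs of cycles obtained for different odd $j$ are disjoint from each other. If there were $q$ such pairs, the intersection form would have rank at least $2q>2g$. So for some odd $j$ all these radial edges leave $C_j$ on the same side.

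Keep only the chords, the radial paths from $C_j$ to $C_{2q}$, and a spanning path of $C_j$. Contract the spanning path to a vertex $o$, and suppress the subdividing vertices. We obtain an embedded connected multigraph with vertices $o,u_1,\dots,u_m$ and $N$ edges, the $t$th of which joins $o$ to $u_{\omega_t}$. For a suitable orientation of $M_g$, the rotation at $o$ is $(1,2,\dots,N)$.

A facial walk that enters $o$ from $u_{\omega_t}$ along the $t$th edge continues to $u_{\omega_{t+1}}$. Hence the facial walks give arc-disjoint closed walks in $D(\omega)$. Euler's formula yields $2-2g\le (m+1)-N+\nu(\omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{theorem_genus3}}

Let $\omega=123\,123\,123\,123\,12$ and $K=G(\omega,4)$. Here $N=14$, $m=3$, and $K$ has $112$ vertices.

\paragraph{The graph $K$ has no embedding on $M_3$.}
The letter $2$ is the tail of five arcs of $D(\omega)$, and every closed walk visits it. So $\nu(\omega)\le5$, and an embedding on $M_3$ would give $6\ge 14-3+1-5=7$ by Lemma~\ref{lemma_faces}.

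\paragraph{The graph $K$ has an independently even drawing on $M_3$.}
Write $\Z_2^2=\{0,a,b,c\}$. The standard alternating form on $\Z_2^2$ takes the value $1$ exactly on the pairs of distinct nonzero elements. Let $\langle\cdot,\cdot\rangle$ be the sum of three copies of this form on $(\Z_2^2)^3$. Assign a vector $y_t$ to each chord $e_t$ as follows.
\[
\begin{array}{lllll}
\text{letter }1:\quad & y_4=(a,0,0), & y_7=(0,a,0), & y_{10}=(b,b,a), & y_{13}=(0,b,b),\\
\text{letter }2: & y_5=(b,0,0), & y_8=(b,b,0), & y_{11}=(c,c,c), & y_{14}=(b,c,0),\\
\text{letter }3: & y_6=(c,a,a), & y_9=(c,b,b), & y_{12}=(c,b,0). &
\end{array}
\]
The products of vectors with different letters are
\[
\begin{array}{c|cccc|ccc}
 & y_5&y_8&y_{11}&y_{14}&y_6&y_9&y_{12}\\ \hline
y_4   &1&1&1&1&1&1&1\\
y_7   &0&1&1&1&0&1&1\\
y_{10}&0&0&1&1&0&0&1\\
y_{13}&0&0&0&1&0&0&0
\end{array}
\qquad\qquad
\begin{array}{c|ccc}
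 &y_6&y_9&y_{12}\\ \hline
y_5   &1&1&1\\
y_8   &0&1&1\\
y_{11}&0&0&1\\
y_{14}&0&0&0
\end{array}
\]
in agreement with~\eqref{eq_cross}. The matrix $(\langle y_s,y_t\rangle)$ is alternate and has rank at most $6$, so $\g_0(K)\le3$ by Lemma~\ref{lemma_rank}.

Deleting an edge lowers the genus by at most one. Hence $K$ or one of its subgraphs has genus exactly $4$, and the theorem follows.

\subsection{Proof of Theorem~\ref{theorem_ratio}}

Let $m=2n+1$, $\omega=(12\dots m)^8$ and $G=G(\omega,7n)$. Since $\nu(\omega)=8$, an embedding on $M_g$ with $g<7n$ would give $2g\ge 7m-7=14n$ by Lemma~\ref{lemma_faces}. Thus $\g(G)\ge7n$.

Each letter has seven chords, which we list in increasing order. Let $U$ be the $7\times7$ matrix with $U(i,j)=1$ exactly when $i\le j$. Let $P$ be the $7\times 7$ circulant matrix with $P(i,j)=1$ exactly when $j-i\in\{0,1,2,4\}$ modulo $7$. Then
\[
P+P^\top=I+J=U+U^\top.
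\]
The polynomial $1+x+x^2+x^4=(1+x)(1+x^2+x^3)$ divides $1+x^7$, so $P$ has rank $3$.

Put $P_c=P$ for odd $c$ and $P_c=P^\top$ for even $c$. Let $A$ be the $m\times m$ block matrix with blocks $U$ above the diagonal, $U^\top$ below the diagonal, and $P_c+U$ in the $c$th diagonal position. It is alternate and agrees with~\eqref{eq_cross}.

For $c<m$ and $x\in\ker P_c$, consider the vector equal to $x$ in blocks $c$ and $c+1$ and to zero elsewhere. Its image under $A$ is $P_cx=0$ in block $c$, and $(U^\top+P_{c+1}+U)x=P_cx=0$ in block $c+1$. In every other block two equal terms cancel. These vectors span a space of dimension $4(m-1)$, so $\rank(A)\le 3m+4=6n+7$. As the rank is even, Lemma~\ref{lemma_rank} gives $\g_0(G)\le 3n+3$.

%==========================================================================
\section{The linear bound}
\label{section_linear}

We first encode an independently even drawing by a \emph{system}. A system comes with a vector space whose dimension $F$ stands in for the number of faces, and with a number $r$ that stands in for the Euler genus. We then simplify the system by local operations. When none applies, a greedy ordering of the vertices shows that there are only $O(r)$ of them, and a random ordering shows that $F=O(r)$. At that point arbitrary rotations are good enough.

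\subsection{Systems}

Let $D$ be a nonempty finite set, whose elements we call \emph{darts}. Each dart $d$ has two \emph{sides}, $d^-$ and $d^+$. A \emph{tournament} on $D$ is a $D\times D$ matrix $T$ with zero diagonal and $T+T^\top=I+J$. For a vector $x$ indexed by the sides, put $z_x(d)=x(d^-)+x(d^+)$. Let $C(T)$ be the space of all $x$ such that $z_x$ has even weight and, for some constant $\xi\in\Z_2$,
\[
x(d^-)=\xi+(Tz_x)(d)\qquad\text{for all } d\in D.
\]
We need four properties of this space.
\begin{enumerate}
\item[(C1)] The map $x\mapsto z_x$ sends $C(T)$ onto the vectors of even weight. Its kernel consists of the two constant vectors.
\item[(C2)] Any $x,y\in C(T)$ are orthogonal, since $x\cdot y=z_x^\top(T+T^\top+I)z_y=z_x^\top Jz_y=0$. In particular, they have even weight.
\item[(C3)] \emph{Switching} at a dart $e$, which adds $1$ to the off-diagonal entries in the row and the column of $e$, preserves $C(T)$. Indeed, it adds $z_x(e)$ to every entry of $Tz_x$.
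\item[(C4)] Suppose that $T$ is \emph{transitive}: for some order $d_1,\dots,d_n$ of $D$ we have $T(d_i,d_j)=1$ exactly when $j<i$. Then $C(T)$ is defined by the equations $x(d_i^+)=x(d_{i+1}^-)$, with indices modulo $n$.
\end{enumerate}

A \emph{system} $\Sigma$ consists of a finite set of vertices, a tournament $T_v$ on a set $D_v$ of darts for each vertex $v$, and a partition of the set of all sides into pairs called \emph{links}. The sets $D_v$ are disjoint. The links are the edges of a multigraph $\Gamma$ on the vertices. The links and the pairs $\{d^-,d^+\}$ together form disjoint alternating cycles, which we call \emph{circuits}. A circuit with $j$ links is a \emph{$j$-circuit}.

A vector indexed by the links assigns a value to every side. Let $R$ be the space of those vectors whose restriction to the sides at $v$ lies in $C(T_v)$, for every $v$. Let $k$, $L$, $w$ and $c$ be the numbers of vertices, links, circuits and components of $\Gamma$, and define
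\[
F=\dim R,\qquad r=2c+L-k-w-F.
\]

A \emph{realization} of $\Sigma$ pairs the sides at each vertex $v$ into \emph{corners}, so that the corners and the pairs $\{d^-,d^+\}$ at $v$ form a single cycle. Its \emph{faces} are the alternating cycles formed by links and corners. A system is \emph{oriented} if every link contains sides of opposite signs, and a realization is \emph{oriented} if every corner does.

The argument has two versions, which we treat together. In the \emph{oriented version}, all systems and realizations are required to be oriented. In the other version there is no restriction. Let $F^*$ be the maximum number of faces of a realization.

\begin{proposition}
\label{prop_main}
In both versions, every system satisfies $F-F^*\le 5625\,r$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{theorem_linear} from Proposition~\ref{prop_main}]
Let $G=(V,E)$ have an independently even drawing on a surface $S$ of Euler genus $\varepsilon$. We may assume that $G$ has no isolated vertices. Choose a local orientation at each vertex, consistently if $S$ is orientable.

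Let $D_v$ be the set of ends of edges at $v$, listed in the order of the rotation with an arbitrary first element. Let $d^-$ be the side of the edge facing its predecessor in the rotation, and let $d^+$ be the other side. Following the two sides along an edge $e$ gives two links, which form a $2$-circuit. Put $\sigma(e)=1$ if these links join opposite signs, and $\sigma(e)=0$ otherwise. For distinct $d,d'\in D_v$, let $T_v(d,d')$ be the parity of the number of crossings of the two edges, plus $1$ if $d'$ precedes $d$. This defines a system, which is oriented if $S$ is orientable.

For $y$ and $z$ in the cycle space of $G$, with restrictions $y_v$ and $z_v$ to $D_v$, the intersection number is
\[
\sum_{v\in V}y_v^\top T_vz_v+\sum_{e\in E}\sigma(e)y(e)z(e).
\]
To see this, replace each edge $e$ of $y$ by a parallel copy that lies on the negative side at both ends. The copy crosses $e$ once if $\sigma(e)=1$, and otherwise not at all. Near each vertex, extend the copy of $d$ across the darts preceding $d$, up to a common point just before the first dart. Now count the crossings with $z$; independent pairs contribute even numbers.

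This form has rank at most $\varepsilon$, so its radical has dimension at least $|E|-k+c-\varepsilon$. Let $z$ lie in the radical. The vector whose value on an edge $e=uv$ with darts $d\in D_u$ and $d'\in D_v$ is
\[
(T_uz_u)(d)+(T_vz_v)(d')+\sigma(e)z(e)
\]
is orthogonal to the cycle space. Hence it has the form $\xi_u+\xi_v$, for $2^c$ choices of $\xi\in\Z_2^V$. For $d\in D_u$ set $x(d^-)=\xi_u+(T_uz_u)(d)$ and $x(d^+)=x(d^-)+z_u(d)$. Then the two sides in each link get the same value, and $x\in R$. Different pairs $(z,\xi)$ give different $x$, so $F\ge|E|-k+2c-\varepsilon$. Since $L=2|E|$ and $w=|E|$, this says that $r\le\varepsilon$.

A realization of this system specifies a ribbon graph with underlying graph $G$, whose boundary components are the faces. It is orientable in the oriented version. Cap the boundary components with discs and take the connected sum of the resulting surfaces. For a realization with $F^*$ faces we obtain an embedding of $G$ with Euler genus
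\[
2c-k+|E|-F^*=r+F-F^*\le 5626\,\varepsilon.
\]
The oriented version gives the first inequality of the theorem, and the other version gives the second.
\end{proof}

\subsection{Reductions}

A \emph{split} at $v$ is a partition of $D_v$ into sets $K,K'$, each of size at least $2$, such that $T_v(d,e)=\alpha(d)+\beta(e)$ for all $d\in K$, $e\in K'$ and some functions $\alpha,\beta$. A system is \emph{reduced} if $\Gamma$ is connected and the following conditions hold.
\begin{enumerate}
\item[(a)] $\Gamma$ has no loops.
\item[(b)] The two vertices of a $2$-circuit are joined by no further link.
\item[(c)] Every vertex has at least four darts.
\item[(d)] No vertex has a split.
\end{enumerate}

\begin{proposition}
\label{prop_reduced}
Every reduced system satisfies $F\le 5625\,r$.
\end{proposition}

\begin{proof}[Proof of Proposition~\ref{prop_main} from Proposition~\ref{prop_reduced}]
We use induction on the pair
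\[
\Bigl(\sum_v\max(|D_v|-3,0),\ L\Bigr),
\]
ordered lexicographically. All the parameters are additive over components, so assume that $\Gamma$ is connected. The system with a single dart has $F=F^*=1$ and $r=0$. Reduced systems are covered by Proposition~\ref{prop_reduced}.

For every other connected system $\Sigma$ we find a smaller system $\Sigma'$, oriented if $\Sigma$ is, and a number $\delta\in\{0,1\}$ such that
\[
r'\le r,\qquad F\le F'+\delta,\qquad F^*\ge (F')^*+\delta.
\]
Primes denote the parameters of $\Sigma'$. These inequalities complete the induction. We use the first of the cases below that applies.

To \emph{delete} a dart $d$, remove it from its tournament and merge the two links at its sides into one; if $\{d^-,d^+\}$ is itself a link, remove that link. If $d$ is not the only dart at its vertex, the subspace of $R$ given by $x(d^-)=x(d^+)$ maps injectively to $R'$.

\medskip\noindent\emph{Case 1: some $\{d^-,d^+\}$ is a link.}
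Delete $d$. The value of this link is determined by the other values at the vertex and imposes no condition on them, so $F'=F$. Both $L$ and $w$ drop by one, so $r'=r$. Inserting $d$ into any corner of a realization of $\Sigma'$ preserves the number of faces. Take $\delta=0$.

\medskip\noindent\emph{Case 2: a loop joins a side $s$ of a dart $d$ to a side $s'$ of another dart.}
Delete $d$. Then $F\le F'+1$ and $L'=L-1$, while $k$, $w$ and $c$ stay the same. Hence $r'\le r$. Let $\bar s$ be the other side of $d$. In a realization of $\Sigma'$, replace the corner $\{s',p\}$ by $\{s',s\}$ and $\{\bar s,p\}$. This creates one additional face. Take $\delta=1$.

\medskip\noindent\emph{Case 3: a $2$-circuit is parallel to another link $\ell$.}
Delete both darts of the circuit. The vectors of $R$ that agree on its two links map injectively to $R'$, so $F\le F'+1$. As $L'=L-2$, $w'=w-1$ and $c'=1$, we have $r'\le r$. In a realization of $\Sigma'$, insert both darts next to the sides of $\ell$, so that $\ell$ and one link of the circuit form a new face. The other link takes the place of $\ell$ in its old face. This can be done with oriented corners in the oriented version. Take $\delta=1$.

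\medskip\noindent\emph{Case 4: a vertex has only one dart.}
Delete the dart and the vertex. Both $L$ and $k$ drop by one, and $F$, $F^*$, $w$ and $r$ stay the same. Take $\delta=0$.

\medskip\noindent\emph{Case 5: a vertex $v$ has two or three darts.}
By switching we make one row of $T_v$ zero, and then $T_v$ is transitive. Let $d,e$ be its first two darts. Replace them by a single first dart with sides $d^-$ and $e^+$, and merge the links at $d^+$ and $e^-$. By (C4) we have $F'=F$. Adding the corner $\{d^+,e^-\}$ to a realization of $\Sigma'$ preserves the number of faces.

We have $L'=L-1$, $w'\ge w-1$ and $c'\le2$. If $c'=2$, then the new link and the new dart lie in different components. In that case one circuit has been cut in two, and $w'=w+1$. So $r'\le r$ in either case. Take $\delta=0$.

\medskip\noindent\emph{Case 6: a vertex $v$ has a split $K,K'$.}
By switching, assume that $T_v(d,e)=0$ for $d\in K$ and $e\in K'$. Replace $v$ by two vertices with dart sets $K\cup\{p\}$ and $K'\cup\{q\}$. The new tournaments extend the restrictions of $T_v$ by
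\[
T(p,d)=1\quad(d\in K),\qquad T(e,q)=1\quad(e\in K').
\]
Add the links $\{p^+,q^-\}$ and $\{p^-,q^+\}$. The first coordinate of the induction parameter drops by one.

A vector $x\in R$ with constant $\xi$ at $v$ extends to a vector of $R'$ by
\[
x(p^+)=x(q^-)=\xi,\qquad x(p^-)=x(q^+)=\xi+\sum_{d\in K}z_x(d).
\]
Conversely, for a vector of $R'$ the constants at the two new vertices are $x(p^+)$ and $x(q^-)$. They are equal, and so the vector arises in this way. Thus $F'=F$. Since $L'=L+2$, $k'=k+1$ and $w'=w+1$, we have $r'=r$. Contracting the new $2$-circuit, as an edge of a ribbon graph, turns a realization of $\Sigma'$ into a realization of $\Sigma$ with the same number of faces. Take $\delta=0$.
\end{proof}

For the rest of the section, $\Sigma$ is a reduced system. Realizations and orientations play no further role.

\subsection{Removing the vertices one at a time}

We remove the vertices in some order; the removal of $v$ is the \emph{step} $v$. At any moment, let $U$ be the set of remaining vertices. A side at a vertex of $U$, or its link, is \emph{forward} if the link has both ends in $U$, and \emph{backward} otherwise. A dart at a vertex of $U$ is \emph{open}, \emph{half-open} or \emph{closed} if it has two, one or no forward sides, respectively. For $u\in U$, let $f(u)$ be the number of darts at $u$ that are not closed, and let $b(u)$ be the number of those that are not open.

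The parameters of a step $v$ are evaluated just before $v$ is removed. A circuit through $v$ is \emph{new} if all its vertices are in $U$, and \emph{old} otherwise. We use the following parameters:
\begin{itemize}
\item $f=f(v)$ and $b=b(v)$;
\item $a$ and $t$, the numbers of open and half-open darts at $v$, so that $f=a+t$;
\item $n$, the number of new circuits through $v$, and $\eta=a-n\ge0$;
\item $h$, the dimension of the space of vectors in $C(T_v)$ supported on the forward sides;
\item $p$, the dimension of the restriction to the sides at $v$ of the space of vectors in $R$ supported on $\Gamma[U]$.
\end{itemize}
By (C2), $p\le h\le a+t/2$. Summing over all steps gives $\sum p=F$, $\sum n=w$ and $\sum(2a+t)=L$. Consequently, for every order,
\begin{equation}
\label{eq_sum}
r=2+\sum_v(f-1-p+\eta)\qquad\text{and}\qquad F\le L/2.
\end{equation}

Now assume that every vertex except the first has an earlier neighbor, that is, $b\ge1$. Define $\iota=f-1-h$, except that $\iota=0$ in the first step (where $h=f$). Put $\mu=\iota+\eta$. Let $\kappa$ be the number of components of $\Gamma[U\setminus\{v\}]$ minus the number of components of $\Gamma[U]$.

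\begin{lemma}
\label{lemma_index}
\begin{enumerate}
\item[{\rm 1)}] If $f=0$, then $\iota=-1$. If $f\ge1$, then $\iota\ge0$. If $f\ge2$ and $b\ge2$, then $\iota\ge1$.
\item[{\rm 2)}] $t\le2\iota+2$.
\item[{\rm 3)}] There are integers $\gamma(v)\ge\max(0,\mu(v)-\kappa(v))$ with sum $r$. In particular, $\sum_v\mu(v)<r$.
\end{enumerate}
\end{lemma}

\begin{proof}
1) The first step and the case $f=0$ are clear. Otherwise $b\ge1$, and the all-ones vector is not supported on the forward sides. By (C1), the map $x\mapsto z_x$ embeds the space defining $h$ into the space of even vectors on the $f$ darts that are not closed. So $h\le f-1$.

Suppose that $f,b\ge2$ and $h=f-1$. Then this map is onto. By (c), we can partition $D_v$ into sets $K,K'$ of size at least $2$ so that $K$ has no open dart and $K'$ has no closed dart. For distinct $e,e'\in K'$, take $x\in C(T_v)$ supported on the forward sides such that $z_x$ has support $\{e,e'\}$. Each $d\in K$ has a backward side and satisfies $z_x(d)=0$, so $x(d^-)=0$. Therefore $T_v(d,e)+T_v(d,e')$ does not depend on $d\in K$. This means that $K,K'$ is a split, contrary to (d).

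2) This follows from $h\le a+t/2$.

3) Let $\epsilon=1$ in the first step and $\epsilon=0$ later, and put
\[
\gamma=f-1-p+\eta-\kappa+\epsilon.
\]
Then $\gamma\ge\mu-\kappa$. Since $\sum\kappa=-1$, equation~\eqref{eq_sum} gives $\sum\gamma=r$. It remains to show that $\gamma\ge0$.

The forward sides at $v$ fall into $\kappa+1$ classes, according to the component of $\Gamma[U\setminus\{v\}]$ to which they lead. Let $Y$ be the space of vectors on these sides that have even weight in each class. Its dimension is $2a+t-\kappa-1$.

New circuits, and vectors of $R$ supported on $\Gamma[U]$, are subgraphs of $\Gamma[U]$ with all degrees even. So their restrictions to the sides at $v$ lie in $Y$, where they span subspaces of dimensions $n$ and $p$. A vector $x$ in the first subspace has $z_x=0$. By (C1), the two subspaces have only constant vectors in common, so their intersection has dimension at most $\epsilon$. Hence $\gamma=\dim Y-n-p+\epsilon\ge0$.
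\end{proof}

A step $v$ \emph{closes} a dart at another remaining vertex if the dart is closed after the step but not before it. A closed dart is \emph{simple} if it lies on a $2$-circuit. By (b), if $v$ closes a simple dart at $u$, then it closes no other dart at $u$.

Write $\eta=\eta_1+\eta_2$, where $\eta_1$ is the number of open darts of $v$ on old circuits. Then $\eta_2$ is the sum of $m-1$ over the new circuits through $v$, where $m$ is the number of darts of $v$ on the circuit.

\begin{lemma}
\label{lemma_close}
\begin{enumerate}
\item[{\rm 1)}] The step $v$ closes at most $t+2\eta_1$ darts on old circuits, and at most $2\eta_2$ non-simple darts on new circuits.
\item[{\rm 2)}] It closes at most $f+\eta$ darts in total. If $\eta=0$ and it closes exactly $f$ darts, then every forward link of $v$ ends at one of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Every dart closed by $v$ is at the end of a forward link of $v$, and $t+2\eta_1$ of these links lie on old circuits. On a new circuit, both links of such a dart go to $v$. So a new circuit with $m$ darts at $v$ contains at most $m$ darts closed by $v$. For $m=1$ it contains one only if it is a $2$-circuit, and for $m\ge2$ we have $m\le2(m-1)$. All the assertions follow by summation.
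\end{proof}

\subsection{The number of vertices}

\begin{lemma}
\label{lemma_vertices}
Every reduced system satisfies $k\le204\,r$.
\end{lemma}

We prove the lemma by choosing the order greedily.

\paragraph{The order.}
Call a remaining vertex $u$ \emph{small} if $f(u)\le2$, and \emph{active} if $b(u)\ge2$. By (c), small vertices are active. The order is divided into \emph{episodes}. At the start of an episode there is no small vertex, and we remove a \emph{leader}, chosen by the first applicable rule:
\begin{enumerate}
\item[(R1)] an active vertex with $f=3$;
\item[(R2)] a vertex with $f=3$ that is adjacent to another remaining vertex with $f=3$;
\item[(R3)] an active vertex with the least $f$;
\item[(R4)] a vertex with $b=1$, or any vertex in the very first step.
\end{enumerate}
After the leader we remove small vertices, the \emph{followers}, for as long as there are any. We begin with those that became small because the leader closed a simple dart. Since $\Gamma$ is connected, some rule always applies while $U\ne\emptyset$, and every vertex except the first has an earlier neighbor.

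Consider the potential
\[
\Phi=\sum_{u\in U}\max(2-f(u),0).
\]
Let $\Delta$ be the change of $\Phi$ in a step, and let $s=2\mu-\Delta$ be the \emph{slack} of the step. For a set $X$ of steps, write $\mu(X)$, $\gamma(X)$ and $s(X)$ for the corresponding sums. The potential is zero between episodes, so
\begin{equation}
\label{eq_episode}
s(X)=2\mu(X)\qquad\text{for every episode }X.
\end{equation}

\begin{claim}
\label{claim_follower}
The slack of a follower $v$ is at least the number of vertices that become small in the step $v$. If $s=0$, then all forward links of $v$ lead to small vertices.
\end{claim}

\begin{proof}
Suppose that $j$ vertices become small. The removal of $v$ takes $2-f$ from $\Phi$. Each dart closed by $v$ adds at most $1$, and at each of the $j$ vertices at least one closed dart adds nothing. By Lemma~\ref{lemma_index} we have $\iota\ge f-1$, so Lemma~\ref{lemma_close} gives
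\[
\Delta\le-(2-f)+(f+\eta)-j\le2\iota+\eta-j.
\]
Hence $s\ge\eta+j$. If $s=0$, then $\eta=0$, exactly $f$ darts are closed, and all of them are at small vertices. Now apply Lemma~\ref{lemma_close} again.
\end{proof}

\begin{claim}
\label{claim_leader}
Every leader $v$ satisfies $\mu\ge0$, $s\ge0$ and $s\ge\frac23\mu-1$. If $s=0$, then either $v$ is not active and $\mu=0$, or its episode consists of two vertices that form a component of $\Gamma[U]$ at the start of the episode.
\end{claim}

\begin{proof}
Before the step, all remaining vertices have $f\ge3$. In particular, $\mu\ge0$. A vertex $u$ at which $j$ darts are closed contributes at most $2j/3$ to $\Delta$, and nothing if $j\le1$. If $f(u)\ge4$, it contributes at most $j/2$, with equality for $j>0$ only when $j=f(u)=4$.

Suppose first that $v$ is chosen by (R1). Then $\iota\ge1$ and $\Delta\le\frac23(3+\eta)$, so $s\ge2(\iota-1)+\frac43\eta$. This gives the inequalities. If $s=0$, then $\eta=0$ and $\Delta=2$. So $v$ closes exactly three darts, all at one vertex $u$ with $f(u)=3$. By Lemma~\ref{lemma_close}, all forward links of $v$ go to $u$. No other forward link ends at $u$, so $\{v,u\}$ is a component and is the whole episode.

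Under the other rules, a vertex with $f=3$ is not active. It thus has one closed dart and three open darts, and each dart that $v$ closes there has both its links going to $v$. Distribute the contribution of each vertex equally among its newly closed darts. Simple darts receive nothing. On old circuits, pass the share of each dart equally to its links to $v$. Each of these $t+2\eta_1$ links receives at most $1/2$. By Lemma~\ref{lemma_close},
\begin{equation}
\label{eq_delta}
\Delta\le\tfrac12(t+2\eta_1)+\tfrac23\cdot2\eta_2\le\tfrac12t+\tfrac43\eta.
\end{equation}

If $v$ is not active, then $t\le1$, and $s\ge2\iota+\frac23\eta-\frac12$. Since $s$ is an integer, it is nonnegative, and it can be zero only if $\iota=\eta=0$.

If $v$ is chosen by (R3), then $\iota\ge1$ and $t\le2\iota+2$, so $s\ge\iota-1+\frac23\eta$. This again gives the inequalities. If $s=0$, then $\iota=1$, $\eta=0$, $t=4$, and equality holds in~\eqref{eq_delta}. Each of the four forward links of $v$ on old circuits then receives exactly $1/2$. So these links close four half-open darts at a single vertex $u$ with $f(u)=4$. This vertex is active, and (R3) implies $f(v)\le4$. Thus $v$ has no other forward links, and again $\{v,u\}$ is a component and is the whole episode.
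\end{proof}

By the two claims and~\eqref{eq_episode}, every episode $X$ has $\mu(X)\ge0$. Call an episode \emph{idle} if it consists only of a leader that is not active.

\begin{claim}
\label{claim_number}
At most $2r$ episodes are not idle.
\end{claim}

\begin{proof}
By Lemma~\ref{lemma_index}, at most $r$ episodes have $\mu(X)\ge1$, and at most $r$ have $\gamma(X)\ge1$. So it suffices to show that $\gamma(X)\ge1$ for every non-idle episode $X$ with $\mu(X)=0$. In such an episode, all slacks are zero.

If the leader is active, let $X'=X$. Otherwise let $X'$ be the set of followers, which is nonempty. By Claim~\ref{claim_leader}, $\mu(X')=0$ in both cases. By Claims~\ref{claim_follower} and~\ref{claim_leader}, the set $X'$ is a union of components of $\Gamma[U]$ at the moment when its removal begins. So the sum of $\kappa$ over $X'$ is negative, and Lemma~\ref{lemma_index} gives $\gamma(X)\ge\gamma(X')\ge1$.
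\end{proof}

\begin{claim}
\label{claim_size}
Every episode $X$ has at most $13\mu(X)+11$ vertices.
\end{claim}

\begin{proof}
Let $v$ be the leader. Let $Q_1$ be the set of followers that became small because $v$ closed a simple dart, and let $Q_2$ be the set of the other followers. The leader closes at most
\[
t+2\eta\le2\mu(v)+2\le3s(v)+5
\]
non-simple darts. By Claim~\ref{claim_follower} and~\eqref{eq_episode}, we get $|Q_2|\le3s(X)+5=6\mu(X)+5$.

If $f(v)=3$, then $|Q_1|\le3$. Otherwise (R2) did not apply. The vertices of $Q_1$ had $f=3$ before the step $v$, so no two of them are adjacent. They are removed first, and therefore each of them has $f=2$ and $\mu\ge1$ in its own step. Each vertex of $Q_2$ has $\mu\ge-1$, so $\mu(X)\ge|Q_1|-|Q_2|$. In both cases $|Q_1|\le7\mu(X)+5$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lemma_vertices}]
By Lemma~\ref{lemma_index} and Claims~\ref{claim_number} and~\ref{claim_size}, the non-idle episodes contain at most $13r+22r=35r$ vertices.

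Consider an idle episode whose leader is chosen by (R2), and its neighbor $u$ with $f(u)=3$. No dart at $u$ gets closed, so one of its open darts becomes half-open. As $u$ also has a closed dart, it becomes active. The next episode therefore starts with (R1) and is not idle. So there are at most $2r$ idle episodes of this kind.

Let $W$ be the set of leaders chosen by (R4). We have shown that at most $37r$ vertices lie outside $W$. In its own step, each vertex of $W$ has at least six forward links and at most two backward links. Hence at most $|W|/3$ vertices of $W$ have all their later neighbors in $W$.

On the other hand, every vertex has at most three earlier neighbors in $W$. Indeed, once it has three backward links it is active, and (R4) is not used until it is removed. So $\frac23|W|\le3\cdot37r$, and $k\le37r+|W|\le204r$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop_reduced}}

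Let $w_2$ be the number of $2$-circuits. There are no $1$-circuits, so $w\le(L+w_2)/3$. Together with $L=r-2+k+w+F$ and $F\le L/2$, this gives
\begin{equation}
\label{eq_F}
F\le L/2\le3r+3k+w_2.
\end{equation}

To bound $w_2$, order the vertices by independent times chosen uniformly from $[0,1]$. For a vertex $v$, consider its $m_v$ darts on $2$-circuits. By (b), they lead to distinct neighbors. Let $A$ and $B$ be the sets of those leading to earlier and to later neighbors, respectively, and let $\rho_v$ be the rank of the submatrix $T_v[A,B]$.

A vector of $C(T_v)$ supported on the forward sides is determined by $f+1$ unknowns: the constant $\xi$, and the values of $z_x$ on the darts that are not closed. Each $d\in A$ imposes the equation $\xi+(T_vz_x)(d)=0$. Hence $p\le h\le f+1-\rho_v$, and~\eqref{eq_sum} gives
\begin{equation}
\label{eq_rho}
\sum_v\rho_v\le r+2k.
\end{equation}

\begin{claim}
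\label{claim_random}
The expectation of $\rho_v$ is at least $(m_v-1)/24$.
\end{claim}

\begin{proof}
Write $T=T_v$ and $m=m_v$, and fix the time $\theta$ of $v$. Each of the $m$ darts lies in $A$ with probability $\theta$, independently of the others. We reveal the darts two at a time, in $\lfloor(m+2)/4\rfloor\ge(m-1)/4$ rounds. We maintain sets $A_0\subseteq A$ and $B_0\subseteq B$ of revealed darts, initially empty, such that $T[A_0,B_0]$ is invertible.

At the start of round $i$ we have $|A_0|\le i-1$, and the set $N$ of unrevealed darts has size $m-2i+2\ge2i$. The matrix
\[
P=T[N,B_0]\,T[A_0,B_0]^{-1}\,T[A_0,N]
\]
has rank at most $i-1$. As in de Caen's bound on the rank of tournament matrices~\cite{dC91}, it cannot agree with $T[N,N]$ off the diagonal. Otherwise $P+P^\top=I+J$, which has rank at least $|N|-1\ge2i-1$.

So there are distinct $d,e\in N$ with $T(d,e)\ne P(d,e)$, which means that $T[A_0\cup\{d\},B_0\cup\{e\}]$ is invertible. Reveal $d$ and $e$. With probability $\theta(1-\theta)$ we have $d\in A$ and $e\in B$, and then we add them to $A_0$ and $B_0$. Since $\int_0^1\theta(1-\theta)\,d\theta=1/6$, the claim follows.
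\end{proof}

We have $\sum_vm_v=2w_2$. Taking expectations in~\eqref{eq_rho} gives $2w_2-k\le24(r+2k)$, that is, $w_2\le12r+24.5k$. By~\eqref{eq_F} and Lemma~\ref{lemma_vertices},
\[
F\le15r+27.5k\le5625\,r.
\]
This proves Proposition~\ref{prop_reduced}, and with it Theorem~\ref{theorem_linear}.

%==========================================================================
\section{Consequences}
\label{section_consequences}

The genus is additive over components~\cite{BHKY62}. Adding $g-3$ disjoint copies of $K_5$ to the graph from Theorem~\ref{theorem_genus3} thus gives the following.

\begin{corollary}
For every $g\ge3$ there is a graph that has an independently even drawing on $M_g$ but no embedding on $M_g$.
\end{corollary}

Theorems~\ref{theorem_ratio} and~\ref{theorem_linear} determine the order of growth of the extremal function.

\begin{corollary}
\label{cor_growth}
The largest genus of a graph with an independently even drawing on $M_g$ is at least $7\lfloor g/3\rfloor-7$ and at most $6000g$.
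\end{corollary}

Theorem~\ref{theorem_linear} and Euler's formula also bound the number of edges, with an additive term that is linear in the Euler genus.

\begin{corollary}
A graph with $n\ge3$ vertices and an independently even drawing on a surface of Euler genus $\varepsilon$ has at most $3n-6+18000\,\varepsilon$ edges.
\end{corollary}

%==========================================================================
\section{Related questions and open problems}
\label{section_questions}

In view of Theorems~\ref{theorem_small} and~\ref{theorem_genus3}, one orientable surface remains.

\begin{problem}
Does every graph with an independently even drawing on $M_2$ have an embedding on $M_2$?
\end{problem}

The reductions of Section~\ref{section_linear} may help here, since reduced systems with $r\le4$ have bounded size. The bounds we obtain are too large for an enumeration.

Our counterexamples depend on orientability, because on a nonorientable surface a facial walk may traverse the arcs of $D(\omega)$ in both directions. The conjecture of Schaefer and \v{S}tefankovi\v{c}~\cite{SS13} that $\eg(G)=\eg_0(G)$ remains open; Theorem~\ref{theorem_linear} establishes it up to a constant factor. In the orientable case, the best factor is unknown.

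\begin{problem}
What is the supremum of $\g(G)/\g_0(G)$ over all nonplanar graphs $G$? Is it equal to $7/3$?
\end{problem}

%==========================================================================
\end{document}
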